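\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\title{A coarse full Halin grid theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every connected, locally finite, quasi-transitive graph that is not quasi-isometric to a tree contains a diverging subdivision of the full hexagonal grid, and has the full grid as an asymptotic minor. We assume nothing about its cycle space or its accessibility. This solves a problem of Georgakopoulos and Hamann and a problem of Georgakopoulos and Papasoglu.
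\end{abstract}

\section{Introduction}

Write $\HH$ for the hexagonal lattice, and call the square grid on $\Z^2$ the \emph{full grid}. By Halin's grid theorem \cite{Halin}, a thick end forces a subdivision of one half of $\HH$. Georgakopoulos and Hamann \cite{GH} showed that symmetry supplies the other half: a locally finite, quasi-transitive graph that is not quasi-isometric to a tree contains a subdivision of $\HH$. Their theorem gives no control over the distortion of this subdivision. They asked \cite[Problem~4.1]{GH} whether, in the 1-ended case, it can be chosen \emph{diverging}, so that points far apart in $\HH$ stay far apart in the host graph. We show that it can, whatever the number of ends.

\begin{theorem}\label{main}
Let $G$ be a connected, locally finite, quasi-transitive graph that is not quasi-isometric to a tree. Then $G$ contains a diverging subdivision of $\HH$, and the full grid is an asymptotic minor of $G$.
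\end{theorem}

The definitions are in Section~\ref{prel}. The second assertion answers the question of Georgakopoulos and Papasoglu \cite[Problem~7.3]{GP} whether the full grid is an asymptotic minor of every 1-ended finitely generated group. It also shows that a finitely generated group is virtually free if and only if it excludes some finite planar graph as an asymptotic minor (Corollary~\ref{equiv}). For graphs without symmetry, the coarse grid theorem is false \cite{AD}. Moreover, `diverging subdivision' cannot be improved to `coarse embedding', because of the lamplighter group \cite[\S4]{GH}.

\medskip
The closest earlier results are due to Albrechtsen and Hamann. In \cite{AH1} they proved Theorem~\ref{main} for graphs whose cycle space is generated by cycles of bounded length, which covers finitely presented groups. In \cite{AH2} they replaced this hypothesis by the weaker one of accessibility, but obtained only the half-grid. So the full grid remained open for 1-ended groups, and neither result applies to inaccessible graphs, such as the Cayley graphs of Dunwoody's group \cite{Dun}. To handle those we prove the following theorem, which also yields a coarse half-grid in each thick end (Corollary~\ref{half}).

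\begin{theorem}\label{rays}
Every thick end of a connected, locally finite, quasi-transitive graph contains infinitely many pairwise diverging rays.
\end{theorem}

Theorem~\ref{rays} rests on a Menger-type statement about far-apart paths along a geodesic (Proposition~\ref{tube}). The coarse Menger conjecture holds for two paths \cite{AHJKW,GP} and for graphs whose cycle space is generated by cycles of bounded length \cite{Alb}, but it fails in general \cite{NSS}. From the proofs for two paths we borrow the idea of covering a geodesic by overlapping detours. We also use ray graphs and pebble moves in the manner of Bowler et al.\ \cite{Ubiq}, the connection between stable matchings and Pym's linkage theorem \cite{Pym,Fle}, and the notion of an ultra-fat model from \cite{AH1,AH2}. Planting translates of a finite configuration far out along rays goes back at least to Thomassen \cite{Tho}.

\section{Preliminaries}\label{prel}

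\subsection{Graphs}

From now on $G$ is a connected, locally finite graph with a fixed vertex $o$. We assume that $G$ is \emph{quasi-transitive}, i.e.\ that its automorphism group has finitely many orbits of vertices. We write $d$ for the distance in $G$, and $B(X,r)$ for the set of vertices at distance at most $r$ from $X$. The letter $K$ denotes a positive integer. Two vertices, sets or walks are \emph{$K$-apart} if their distance is at least $K$, and \emph{$K$-close} otherwise.

Given an end $\omega$ and a finite set $X$, let $C(X,\omega)$ be the component of $G-X$ in which the rays of $\omega$ have tails. Every end contains a geodesic ray starting at $o$. An end is \emph{thick} if it contains infinitely many disjoint rays. We write $\omega\sim_M\omega'$ if $C(X,\omega)=C(X,\omega')$ for every ball $X$ of radius at most $M$.

A \emph{strand} is a one-way infinite walk that visits each vertex only finitely often. Each strand lies in a unique end, and contains a ray of that end. Two strands \emph{diverge} if they have $K$-apart tails for every $K$. Equivalently, for every $K$ only finitely many vertices of one are $K$-close to the other.

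We will use two known results.

\begin{theorem}[{\cite[Theorem 5.5]{KM}}]\label{KM}
If $G$ has no thick end, then it is quasi-isometric to a tree.
\end{theorem}

\begin{theorem}[Stable marriage theorem \cite{GS,Fle}]\label{GS}
Suppose that each vertex of a finite bipartite multigraph ranks its incident edges linearly. Then there is a matching such that every edge outside it has an end that is matched by an edge it prefers.
\end{theorem}

\subsection{Minors and subdivisions}

Let $F$ be a graph. A \emph{model} of $F$ in $G$ assigns a finite connected vertex set $\varphi(x)$ to each $x\in V(F)\cup E(F)$, so that $\varphi(v)$ meets $\varphi(e)$ whenever $v$ is an end of $e$. All other pairs of distinct elements of $V(F)\cup E(F)$ are called \emph{unrelated}, and we require their sets to be disjoint.

The model is \emph{$K$-fat} if the sets of any two unrelated elements are $K$-apart. It is \emph{ultra-fat} if, for every $K$, this fails for only finitely many unrelated pairs. Choosing a $\varphi(u)$--$\varphi(v)$ path in each $\varphi(uv)$ turns a $K$-fat model into one in the sense of \cite{GP}. We call $F$ an \emph{asymptotic minor} of $G$ if it has a $K$-fat model for every $K$. If $F'$ is a minor of $F$ with finite branch sets, then taking unions turns a $K$-fat or ultra-fat model of $F$ into such a model of $F'$.

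Following \cite{GH}, we view a subdivision of $F$ in $G$ as an embedding $f\colon F\to G$ of 1-complexes that sends vertices to vertices. It is \emph{diverging} if $d_F(x_i,y_i)\to\infty$ implies $d(f(x_i),f(y_i))\to\infty$.

\begin{lemma}\label{subdiv}
If $G$ contains an ultra-fat model of the full grid, then it contains a diverging subdivision of $\HH$.
\end{lemma}

\begin{proof}
As $\HH$ is a subgraph of the full grid, it has an ultra-fat model $\varphi$. As $\HH$ is cubic, this model contains a subdivision $f$ that maps each edge $uv$ into $\varphi(u)\cup\varphi(uv)\cup\varphi(v)$. Suppose that $d_\HH(x_i,y_i)\to\infty$. Then, for large $i$, the points $f(x_i)$ and $f(y_i)$ lie in the sets of two unrelated elements, and each pair of elements occurs for only finitely many $i$. Hence $d(f(x_i),f(y_i))\to\infty$.
\end{proof}

\section{Proof of the main result}

The proof has five steps. We first learn how to reroute far-apart strands. Next we construct many far-apart rays along a geodesic, and then we deduce Theorem~\ref{rays}. The fourth step encircles a given family of strands by a closed walk. Finally we repeat this infinitely often and extract the grid.

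\subsection{Rerouting}

A \emph{$K$-bundle} is a finite family of pairwise $K$-apart strands that lie in a common end. A bundle $\cA$ \emph{ends on} a bundle $\cQ$ if each member of $\cA$ shares a tail with a member of $\cQ$. In this case, a finite set $Z$ \emph{settles} $\cA$ if each member of $\cA$ consists of an initial segment inside $Z$ followed by such a tail.

Let $X$ be a finite set. We call $(A'_1,\dots,A'_n)$ a \emph{rerouting of $(A_1,\dots,A_n)$ beyond $X$} if, for each $i$, the strands $A_i$ and $A'_i$ have a non-empty common initial segment after which both avoid $X$. This relation is transitive. A rerouting may lie in a different end.

Let $\cQ$ be a finite family of strands. A \emph{$K$-rung} of $\cQ$ between $Q$ and $Q'$ is a finite walk that is $K$-apart from every member of $\cQ$, and whose two ends have distance exactly $K$ from $Q$ and $Q'$, respectively. Adding geodesics from these ends to $Q$ and $Q'$ gives an \emph{extended rung}. If $\cQ$ is a $2K$-bundle, then an extended rung is $K$-close to $Q$ only on its first geodesic, to $Q'$ only on its last, and to no other member. The \emph{$K$-rung graph} has vertex set $\cQ$, with $Q$ and $Q'$ adjacent if every finite set is avoided by some $K$-rung between them.

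\begin{lemma}\label{rung}
Let $\cQ$ be a $2K$-bundle and $W$ a walk. List, in their order along $W$, the members of $\cQ$ to which the vertices of $W$ are $K$-close. Then any two distinct consecutive entries are joined by a $K$-rung contained in $W$. Moreover, the $K$-rung graph of $\cQ$ is connected.
\end{lemma}

\begin{proof}
Equal or adjacent vertices are never $K$-close to distinct members. So the part of $W$ strictly between the two vertices in question is a $K$-rung.

Outside any finite set there is a walk that meets all members of $\cQ$. Hence the pairs joined by $K$-rungs avoiding this set form a connected graph on $\cQ$. These finite graphs decrease as the set grows, and so they stabilise at the $K$-rung graph.
\end{proof}

\begin{lemma}\label{slide}
Let $\cA$ be a $K$-bundle ending on a $2K$-bundle $\cQ$, let $\cQ'\subseteq\cQ$ satisfy $|\cQ'|=|\cA|$, and let $X$ be finite. Then $\cA$ has a rerouting beyond $X$ that is a $K$-bundle ending on $\cQ'$.
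\end{lemma}

\begin{proof}
Suppose that $A\in\cA$ ends on $Q$, and that no member of $\cA$ ends on the neighbour $Q'$ of $Q$ in the $K$-rung graph. Let $Z\supseteq X$ settle $\cA$. Choose a common tail of $A$ and $Q$, a tail of $Q'$, and an extended rung between these tails, all avoiding $B(Z,K)$. Diverting $A$ along this rung onto $Q'$ gives a $K$-bundle again.

Thus we may move an element of the set of occupied members of $\cQ$ along an edge to a free vertex. In a connected graph, such moves transform any vertex set into any other of the same size.
\end{proof}

The next lemma is a coarse form of Pym's theorem \cite{Pym}.

\begin{lemma}\label{marry}
Let $A_1,\dots,A_n$ be pairwise $3K$-apart finite walks, each $K$-close to at least $n$ members of a $3K$-bundle $\cQ$. Then there is a $K$-bundle whose $i$th member consists of an initial segment of $A_i$, a path of length less than $K$, and a tail of a member of $\cQ$.
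\end{lemma}

\begin{proof}
Form a bipartite multigraph with one edge between $A_i$ and $Q\in\cQ$ for each pair of $K$-close positions on these two walks. Let $A_i$ prefer earlier positions on $A_i$, and let $Q$ prefer later positions on $Q$, breaking ties arbitrarily. Take a matching as in Theorem~\ref{GS}. Each $A_i$ is matched, since otherwise $n$ members of $\cQ$ would be matched to the other $n-1$ walks. Say that $A_i$ is matched to $Q_i$ at $u_i\in A_i$ and $v_i\in Q_i$. Follow $A_i$ to $u_i$, then a geodesic to $v_i$, and then $Q_i$.

The geodesic is within distance $K$ of both $A_i$ and $Q_i$ throughout, so it is $K$-apart from the other new strands. It remains to consider $i\ne j$ and $K$-close vertices $u$ and $v$, where $u$ is on $A_i$ not after $u_i$, and $v$ is on $Q_j$ not before $v_j$. We have $u\neq u_i$, because $u_i$ is $K$-close to $Q_i$ and hence not to $Q_j$. Similarly $v\ne v_j$. So both $A_i$ and $Q_j$ prefer the pair $(u,v)$ to their matching edges, a contradiction.
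\end{proof}

\begin{lemma}\label{link}
Let $\cA$ and $\cQ$ be $6K$-bundles in the same end, with $|\cA|=n$ and $|\cQ|\ge n^2+n$, and let $X$ be finite. Then $\cA$ has a rerouting beyond $X$ that is a $K$-bundle ending on any $n$ prescribed members of $\cQ$.
\end{lemma}

\begin{proof}
We may assume that $X$ contains the first vertices of the members of $\cA$. Say that $A\in\cA$ \emph{clings} to $Q\in\cQ$ if it is $2K$-close to every tail of $Q$. For $\cS\subseteq\cA$, let $\Gamma(\cS)$ be the set of members of $\cQ$ to which some member of $\cS$ clings. Choose $\cS$ maximal with $|\Gamma(\cS)|\le n|\cS|$, and put $\cQ':=\cQ\setminus\Gamma(\cS)$. Then $|\cQ'|\ge n$, and each member of $\cA\setminus\cS$ clings to more than $n$ members of $\cQ'$.

Replace the members of $\cQ'$ by tails that are $2K$-apart from the members of $\cS$, from $X$, and from each member of $\cA$ up to its last visit to $X$. Apply Lemma~\ref{marry}, with $2K$ in place of $K$, to $\cQ'$ and sufficiently long initial segments of the members of $\cA\setminus\cS$. Together with $\cS$, the resulting strands form a $2K$-bundle. It is a rerouting of $\cA$ beyond $X$, and it ends on the $2K$-bundle $\cS\cup\cQ'$. Now apply Lemma~\ref{slide}, first to $\cS\cup\cQ'$ in order to end on $\cQ'$, and then to $\cQ$.
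\end{proof}

\subsection{Far-apart rays along a geodesic}

In this subsection $P=p_0p_1\dots$ is a geodesic ray. The \emph{time} of a vertex $z$ is $t(z):=d(p_0,z)$, and its \emph{height} is $h(z):=d(z,P)$. Both change by at most 1 along an edge. Passing through a vertex of $P$ nearest to $z$, we see that
\begin{equation}\label{th}
d(z,p_s)\le 2h(z)+|t(z)-s| \quad\text{for all } s.
\end{equation}
A sequence of vertices is \emph{$c$-monotone} if $t(z')\ge t(z)-c$ whenever $z'$ comes after $z$. A sequence of walks is $c$-monotone if listing their vertices, one walk after another, gives a $c$-monotone sequence. For a finite walk $W$, let $a(W)$ and $b(W)$ be the times of its first and last vertex.

We call $P$ \emph{$M$-robust} if, for all $r\le M$ and $s>r$, the vertices $p_{s-r-1}$ and $p_{s+r+1}$ lie in one component of $G-B(p_s,r)$. Our first lemma covers a robust geodesic by overlapping detours that keep away from each other.

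\begin{lemma}\label{ladder}
Let $L:=320K$, let $\eta,\gamma\ge L$ be integers, and put $\delta(z):=\max\{0,\eta-h(z)\}$. There are $M$ and $D$, independent of $P$, with the following property. If $P$ is $M$-robust, then for every $T\in\N$ there is a $D$-monotone sequence of finite walks $W_1,\dots,W_m$ such that, with $a_i:=a(W_i)$ and $b_i:=b(W_i)$:
\begin{enumerate}[\rm(i)]
\item $a_1\le D$ and $b_m\ge T$. Each $W_i$ starts and ends at height $\eta$, and all its vertices have time at least $2\eta$ and height between $\eta-L$ and $D$.
\item $d(z,z')>4K+\delta(z)+\delta(z')$ whenever $z$ and $z'$ lie on distinct walks.
\item There are integers $x_1,\dots,x_{m-1}$ such that $a_{i+1}\le x_i$ and $x_i+\gamma\le b_i$ for $i<m$, and such that both $b_i$ and $a_{i+2}$ lie in $[x_i+\gamma,x_{i+1}]$ for $i\le m-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta:=7\gamma+2L$ and $M:=2\theta+2\eta$. As $G$ is locally finite and quasi-transitive, there is $f\ge M$ such that, for every vertex $v$,
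\begin{equation}\label{bypass}
\parbox{0.85\textwidth}{any two vertices at distance $M+1$ from $v$ that lie in one component of $G-B(v,M)$ are joined by a path in $B(v,f)\setminus B(v,M)$.}
\end{equation}
Put $D:=10f$.

For $0\le i\le T$ let $s_i:=10f+i\theta$. Join $p_{s_i-M-1}$ to $p_{s_i+M+1}$ by a path as in \eqref{bypass}, with $v=p_{s_i}$. By \eqref{th}, every vertex $z$ of height at most $\eta$ on this path has $|t(z)-s_i|>2\theta$. So it has a subpath $E_i$ that starts and ends at height $\eta$, never goes below this height, and satisfies $a(E_i)<s_i-2\theta$ and $b(E_i)>s_i+2\theta$. The sequence $E_0,\dots,E_T$ is $2f$-monotone, and
\begin{equation}\label{overlap}
a(E_{i+1})+3\theta\le b(E_i).
\end{equation}

We will modify sequences of walks by \emph{splicing}. Given a vertex $z$ on the $i$th walk and a vertex $z'$ on the $j$th, with $i<j$, we replace the walks $i,\dots,j$ by a single one. It follows the $i$th walk to $z$, then a geodesic to $z'$, and then the $j$th walk. Splicing reduces the number of walks and preserves conditions such as \eqref{overlap}.

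During a series of splices we give each occurrence of a vertex a \emph{support}. Initially this consists of the occurrence itself. The inner vertices of a new geodesic receive the union of the supports of $z$ and $z'$. Distinct current walks descend from disjoint intervals of initial walks. Hence this union is disjoint, and the elements of a support lie on distinct initial walks. Moreover, the earliest element of the support never moves backwards as we run through the current sequence. So if every vertex is within distance $\rho$ of all elements of its support, then the monotonicity constant has grown by at most $2\rho$.

\medskip\noindent\emph{Step 1: separating the high parts.}
Call a vertex \emph{low} if its height is less than $\eta+L$. Starting with $E_0,\dots,E_T$, splice as long as two distinct walks contain vertices $z,z'$ that satisfy $d(z,z')\le L$ and are not both low. All heights remain at least $\eta$.

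By induction, a vertex whose support has $k$ elements is within distance $(k-1)L$ of each of them. The times of these elements are within $f$ of $k$ distinct numbers $s_i$, so $(k-1)\theta\le 2f+2(k-1)L$. Since $\theta\ge4L$, this gives $(k-1)L\le f$. Thus the resulting sequence $U_1,\dots,U_q$ is $4f$-monotone, with heights at most $2f$ and times at least $8f$. It still satisfies \eqref{overlap}.

\medskip\noindent\emph{Step 2: thinning out the low parts.}
We choose subwalks $V_1,V_2,\dots$ of some of the $U_j$. Let $V_1$ start at the first vertex of $U_1$. Once the start of $V_k$ on some $U_i$ is known, let $V_k$ end at a low vertex of maximum time among those of $U_i$ from that start onwards. Call this time $\beta_k$, and note that $\beta_k\ge b(U_i)$. If $i=q$ we stop. Otherwise let $j$ be maximal such that $U_j$ has a low vertex of time at most $\beta_k-\theta$, and start $V_{k+1}$ at that vertex. By \eqref{overlap} we have $j>i$.

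The low vertices of $V_k$ have time at most $\beta_k$. By the maximality of $j$, those of $V_l$ with $l\ge k+2$ have time greater than $\beta_k-\theta$. If $V_{k+1}$ is not the last walk, then $a(U_{j+1})>\beta_k-\theta$, and so \eqref{overlap} yields $\beta_{k+1}>\beta_k+2\theta$. It follows that
\begin{equation}\label{three}
\parbox{0.85\textwidth}{for every $x$, at most three of the walks $V_l$ have a low vertex with time in $[x,x+\theta]$.}
\end{equation}
Indeed, if $k$ is minimal with $\beta_k\ge x$, then only $V_k$, $V_{k+1}$ and $V_{k+2}$ can.

Extend each $V_k$ at both ends along geodesics towards $P$ until height $\eta$ is reached. This takes fewer than $L$ steps at each end. Call the result $V'_k$. We claim that every ball of radius $L/2$ meets at most four of the $V'_k$. By Step~1, at most one walk meets the ball in a vertex that is not low. For any other $V'_k$ that meets it, $V_k$ has a low vertex within distance $L$ of the ball. The times of these low vertices lie in an interval of length $3L\le\theta$, so the claim follows from \eqref{three}.

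A \emph{gap} is an open interval with integer ends and length $\gamma$ that contains none of the numbers $a(V'_l)$ and $b(V'_l)$. We have $a(V'_{k+1})+7\gamma\le b(V'_k)$. By \eqref{three}, an interval of length $7\gamma$ contains at most six of these numbers. Hence
\begin{equation}\label{gap}
\text{there is a gap after } a(V'_{k+1}) \text{ and before } b(V'_k).
\end{equation}

\medskip\noindent\emph{Step 3: separating the low parts.}
Start a new series of splices with the $V'_k$ as initial walks, and splice as long as some pair $z,z'$ violates (ii). Define $\rho_1:=0$ and $\rho_{k+1}:=4K+3\rho_k$, so that $\rho_5=160K=L/2$. We claim that every support has some size $k\le4$, and that its elements are within distance $\rho_k$ of their vertex.

Consider a splice at $z,z'$, whose supports have sizes $k$ and $k'$, and let $l:=\max\{k,k'\}\le 4$. The initial walks have heights at least $\eta$, so $\delta(z),\delta(z')\le\rho_l$, and hence $d(z,z')\le4K+2\rho_l$. Thus each new vertex is within distance $\rho_{l+1}\le L/2$ of all $k+k'$ elements of its support. By Step~2 we get $k+k'\le4$. As $l+1\le k+k'$, the claim follows.

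The resulting sequence is $D$-monotone and satisfies (i), (ii) and \eqref{gap}.

\medskip\noindent\emph{Step 4: ordering the overlaps.}
Let $W_1,\dots,W_m$ be a shortest subsequence that contains the first and the last walk and still satisfies \eqref{gap}. Let $(x_i,x_i+\gamma)$ be a gap after $a_{i+1}$ and before $b_i$. If $a_{i+2}<x_i+\gamma$, then the $i$th gap lies after $a_{i+2}$ and before $b_i$. If $b_i>x_{i+1}$, then the $(i+1)$st gap does. In either case $W_{i+1}$ could be omitted. This proves (iii).
\end{proof}

\begin{proposition}\label{tube}
For all $n$ and $K$ there are $M$ and $c$ with the following property. For every $M$-robust geodesic ray $P$ there is a $K$-bundle of $n$ rays in the end of $P$, each of which is $c$-monotone, starts at time at most $c$, and has all its heights at most $c$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ take $P$ itself. Let $M_0$ and $c$ work for $n$ and $4K$. Put $L:=320K$, $\eta:=2L+3c$ and $\gamma:=10\eta(n+1)$, and let $M_1$ and $D$ be given by Lemma~\ref{ladder}. We show that $\max\{M_0,M_1\}$ and $c':=3(D+6\eta)$ work for $n+1$ and $K$.

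It suffices to find, for every $T$, some $n+1$ pairwise $K$-apart, $c'$-monotone finite walks with heights at most $c'$, each leading from time at most $c'$ to time at least $T$. Indeed, deleting closed subwalks turns them into paths with the same properties. By local finiteness, these converge to rays along some sequence $T\to\infty$. Rays of bounded height lie in the end of $P$.

Take a $4K$-bundle of $n$ rays from the induction hypothesis, and call its members \emph{lanes}. By \eqref{th}, each lane meets $B(p_s,2c)$ for every $s\ge c$. Take $W_1,\dots,W_m$ and the $x_i$ from Lemma~\ref{ladder}. The $W_i$ are $K$-apart from each other. They are also $2K$-apart from all vertices of height at most $2c+2K$, and in particular from the lanes. So we may assume that $m\ge2$.

Let $e$ be the first or last vertex of some $W_i$. Walk from $e$ along a geodesic to $P$, and from there along a path of length at most $2c$ to a lane. Stop at the first vertex that is $2K$-close to some lane, and proceed to that lane along a geodesic. The resulting walk is the \emph{leg} of $e$. It has length at most $2\eta$ and is $2K$-apart from all other lanes.

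The leg is also $2K$-apart from each $W_j$ with $j\ne i$. To see this, let $z\in W_j$, and let $w$ be the vertex at distance $y$ from $e$ on the geodesic to $P$. Then $d(w,z)>4K+\delta(z)-y$ by (ii), while comparing heights gives $d(w,z)\ge y-\delta(z)$. Adding these yields $d(w,z)>2K$. All other vertices of the leg have height at most $2c+2K$.

We describe our walks by moving $n+1$ tokens. One starts at the first vertex of $W_1$, and the others at the first vertices of the lanes. The first \emph{event} is that a token leaves its lane along the leg of the first vertex of $W_2$, and continues along $W_2$. Now two tokens are on $W_1$ and $W_2$, and one lane is \emph{free}. For $i=1,\dots,m-1$ we proceed as follows, beginning with tokens on $W_i$ and $W_{i+1}$ and with one free lane. Let $\ell$ be the leg of the last vertex of $W_i$, and let $Q$ be its lane.

First we free $Q$. For $j=1,\dots,n$ put $u_j:=x_i+10\eta j$. By Lemma~\ref{rung}, the $K$-rungs inside $B(p_{u_j},2c)$ form a connected graph on the lanes. The event at $u_j$ is that at most one token moves onto the free lane along one of these rungs, extended. The set of lanes that we can make free in this way grows with $j$ until it contains all lanes. So we can arrange that $Q$ is free after the event at $u_n$.

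If $i=m-1$, the last event is that the token on $W_i$ follows $\ell$ onto $Q$. All tokens then continue to time at least $T$. If $i<m-1$, let $\ell'$ be the leg of the first vertex of $W_{i+2}$, and let $Q'$ be its lane. The next event is one of the following.
\begin{enumerate}[(a)]
\item If $Q=Q'$, the token on $W_i$ follows $\ell$, then $Q$ in the required direction, and then $\ell'$ onto $W_{i+2}$.
\item If $Q\ne Q'$ and the two legs are $K$-apart, the token on $W_i$ follows $\ell$ onto $Q$, and the token on $Q'$ follows $\ell'$ onto $W_{i+2}$.
\item If $Q\ne Q'$ and there are $K$-close vertices $w\in\ell$ and $w'\in\ell'$, the token on $W_i$ follows $\ell$ to $w$, then a geodesic to $w'$, and then $\ell'$ onto $W_{i+2}$.
\end{enumerate}
In each case we end up with tokens on $W_{i+1}$ and $W_{i+2}$ and with one free lane.

The route in (c) is $K$-apart from all lanes. Indeed, $w$ is $2K$-apart from all lanes except $Q$, and $w'$ is $2K$-apart from all lanes except $Q'$. So the geodesic between them is $K$-apart from every lane. The parts of the two legs that we use are $K$-apart from the lanes too, since a leg approaches its lane monotonically once it is $2K$-close to it. The route is also $K$-apart from every $W_j$ other than $W_i$ and $W_{i+2}$.

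We check that the walks of distinct tokens are $K$-apart. The event at $u_j$ uses times within $\eta$ of $u_j$. Every other event uses times within $3\eta$ of one of the intervals into which the gaps $(x_i,x_i+\gamma)$ divide the line. So, by (iii), the events occur in increasing order of time, and the times used by distinct events differ by at least $6\eta$. Whenever one token leaves a lane, the next token enters it in a later event. As the lanes are $c$-monotone, the part of a lane used by one token is therefore $K$-apart from the parts used by other tokens, and from the rungs and legs by which these enter or leave that lane. Rungs and legs are $K$-apart from the remaining lanes and from the $W_j$ used by other tokens. Only in (b) do two tokens move in the same event, and there the two legs are $K$-apart.

Finally we check monotonicity. Cut the walk of a token wherever it enters or leaves a lane or some $W_i$. Since $a_{i+2}\ge b_i-D$, the sequence of cut vertices is $(D+6\eta)$-monotone. So is each piece. This includes a part of $Q$ traversed backwards in (a), whose times lie in an interval of length at most $D+4\eta+2c$. Hence the whole walk is $c'$-monotone. Its heights and its starting time are at most $c'$ by construction.
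\end{proof}

\subsection{Thick ends}

\begin{lemma}\label{balls}
Let $\omega$ be a thick end, $x$ a vertex and $M\in\N$. Then $x\in C(B(y,M),\omega)$ for all but finitely many vertices $y$.
\end{lemma}

\begin{proof}
Take more disjoint rays of $\omega$ than there are vertices in any ball of radius $M$. Take a finite connected set that contains $x$ and the first vertices of these rays. A ball of radius $M$ that misses this set also misses one of the rays, and so it does not separate $x$ from $\omega$.
\end{proof}

\begin{lemma}\label{uniform}
Let $\omega$ be a thick end, and let $n,K$ be given. Then there are $M$ and $c$ such that every end $\omega'\sim_M\omega$ contains a $K$-bundle of $n$ rays that start in $B(o,c)$, and along which the distance from $o$ never drops by more than $c$.
\end{lemma}

\begin{proof}
Take $M$ and $c_0$ from Proposition~\ref{tube}. By Lemma~\ref{balls} there is $s$ such that $o\in C(B(y,M),\omega)=C(B(y,M),\omega')$ whenever $d(o,y)\ge s$. Take a geodesic ray in $\omega'$ starting at $o$. Its tail from distance $s$ onwards is $M$-robust. So Proposition~\ref{tube} applies to this tail, and $c:=c_0+2s$ works.
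\end{proof}

\begin{proof}[Proof of Theorem~\ref{rays}]
Let $\omega$ be a thick end. Step $n\ge3$ of our construction begins with strands $S_1,\dots,S_n$ that have tails forming a $648n$-bundle $\cA$ in $\omega$. (The constant is chosen for later use.) For $n=3$ such strands exist by Lemma~\ref{uniform}.

Let $I$ be the union of the initial segments of the $S_j$ up to these tails. Choose a finite set $X_n$ that contains $B(o,n)$, $B(I,n)$ and all earlier sets $X_k$. By Lemma~\ref{uniform}, $\omega$ contains a $648(n+1)$-bundle $\cQ$ with $n^2+n$ members. By Lemma~\ref{link} we can reroute $\cA$ beyond $X_n$ into an $n$-bundle that ends on $\cQ$. Change the tails of $S_1,\dots,S_n$ accordingly, and let $S_{n+1}$ be an unused member of $\cQ$. This completes step $n$.

From step $n$ on, each existing $S_j$ keeps its initial segment up to its last visit to $X_n$, and never returns to $X_n$ afterwards. So each $S_j$ converges to a strand. This strand lies in $\omega$, because all its approximations do.

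Fix $i\neq j$ and $K$, and let $n\ge i,j,K$. After step $n$, any $K$-close pair of vertices of $S_i$ and $S_j$ has an element in $I$. Hence the pair lies in $X_n$ and was present before this step. So the finite set of such pairs eventually stops growing, which means that the limit strands diverge. Each of them contains a ray.
\end{proof}

The next two lemmas are needed because an automorphism may move an end. The first says that a bundle can be redirected to any end that is sufficiently hard to separate from its own.

\begin{lemma}\label{stable}
Let $\cA$ be a $6K$-bundle in a thick end $\omega$, let $X$ be finite, and let $k\in\N$. Then there is $M$ with the following property. For every end $\omega'\sim_M\omega$ and every set $Y$ of at most $k$ vertices outside $B(o,M)$, there is a rerouting of $\cA$ beyond $X$ that is a $K$-bundle in $\omega'$ and avoids $Y$.
\end{lemma}

\begin{proof}
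Let $n:=|\cA|$. Suppose that for each $i$ there is a counterexample $(\omega_i,Y_i)$ with $M=i$. Apply Lemma~\ref{uniform} with $n^2+n+k$ and $6K$, obtaining a constant $c$. For large $i$, discard those of the rays in $\omega_i$ that meet $Y_i$. This leaves a $6K$-bundle $\cQ_i$ of $n^2+n$ rays that avoid $Y_i$.

Passing to a subsequence, we may assume that the $\cQ_i$ converge to a family $\cQ$ of pairwise $6K$-apart rays. For $i\ge r$, every vertex of a ray of $\cQ_i$ outside $B(o,r+c)$ lies in $C(B(o,r),\omega_i)=C(B(o,r),\omega)$. Hence the rays of $\cQ$ lie in $\omega$.

By Lemma~\ref{link}, reroute $\cA$ beyond $X$ into a $K$-bundle ending on $\cQ$, and let $Z\supseteq X$ settle it. The distance from $o$ never drops by more than $c$ along the rays of $\cQ_i$ or $\cQ$. So, for large $i$, corresponding rays of $\cQ_i$ and $\cQ$ coincide up to a vertex after which both avoid $B(Z,K)$. Continuing along $\cQ_i$ instead of $\cQ$ yields a $K$-bundle in $\omega_i$ that is a rerouting of $\cA$ beyond $X$. It avoids $Y_i$ as soon as $Z\subseteq B(o,i)$, a contradiction.
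\end{proof}

\begin{lemma}\label{recur}
Let $R$ be a ray in a thick end $\omega$, and let $M\in\N$. Then there are a vertex $y$ and automorphisms $g_1,g_2,\dots$ of $G$ such that $g_i\omega\sim_M\omega$ for all $i$, and the $g_iy$ are distinct vertices of $B(R,M)$.
\end{lemma}

\begin{proof}
Write $C_y:=C(B(y,M),\omega)$. Call $y$ \emph{anchored} to $\omega$ if $y\in C_z$ whenever $d(y,z)>2M$.

Let $x\in R$. The set of vertices $y$ with $x\notin C_y$ contains $x$, and it is finite by Lemma~\ref{balls}. Choose $y$ in this set with $C_y$ inclusion-minimal. The tail of $R$ from $x$ meets $B(y,M)$. We claim that $y$ is anchored. Suppose that $d(y,z)>2M$ and $y\notin C_z$. Then the connected set $C_z\cup B(z,M)$ avoids $B(y,M)$ and contains a tail of $R$, so it lies in $C_y$. Thus $C_z\subsetneq C_y$ and $x\notin C_z$, contradicting the choice of $y$.

As $x$ was arbitrary, $B(R,M)$ contains infinitely many anchored vertices $y_1,y_2,\dots$. There are only finitely many orbits of pairs consisting of a vertex $v$ and a component of $G-B(v,3M)$. So we may assume that some automorphism $g_i$ maps $y_1$ to $y_i$, and $C(B(y_1,3M),\omega)$ to $C(B(y_i,3M),\omega)$.

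Consider a ball $B(z,M)$. If $d(z,y_i)\le2M$, then it lies in $B(y_i,3M)$, so it does not separate $\omega$ from $g_i\omega$. If $d(z,y_i)>2M$, then it separates neither end from $y_i$, because $y_i$ is anchored to both. Hence $g_i\omega\sim_M\omega$, and we take $y:=y_1$.
\end{proof}

\subsection{Rings}

A \emph{$K$-ring} for a finite family of strands is a closed walk that meets every member and can be cut into consecutive arcs, one for each member, each of which is $K$-apart from all other members. A ring thus orders the strands cyclically.

If the rays of an end are arranged along a line, as in a half-plane, no ring is visible at first. We then use an automorphism to move the finite part that we wish to keep deep into the middle of this half-plane, where it can be surrounded.

\begin{lemma}\label{ring}
Let $\cA$ be a $108K$-bundle of $n\ge3$ strands in a thick end $\omega$, and let $X$ be finite. Then $\cA$ has a rerouting beyond $X$ that is a $K$-bundle in a thick end and has a $K$-ring avoiding $X$.
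\end{lemma}

\begin{proof}
We may assume that $X$ contains the first vertices of the members of $\cA$. Put $m:=n^2$. By Theorem~\ref{rays}, $\omega$ contains arbitrarily large $18K$-bundles of pairwise diverging rays. Choose one, $\cR$, with at least $n^2+n$ members, and so large that its connected $K$-rung graph has a vertex of degree at least $n$ or a path with $2m+n$ vertices.

Suppose that a $K$-bundle $\cC$ ends on some $\cR'\subseteq\cR$ and is settled by $Z$. Any finite walk in the $K$-rung graph of $\cR'$ can be \emph{traced} in $G$. For this we replace its edges by extended rungs, and join these by segments of the rays. We choose the rungs so far out that the trace avoids $B(Z,K)$ and meets the occupied rays only in tails shared with $\cC$. If the walk visits each occupied ray exactly once, then the trace meets all members of $\cC$, and it can be cut into arcs as in the definition of a ring.

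Hence, by Lemma~\ref{link}, we are done if the $K$-rung graph of some $\cR'\subseteq\cR$ has a closed walk that visits $n$ of its vertices exactly once each. This is the case if that graph has a vertex of degree at least $n$, or a cycle of length at least $n$. So we may assume that neither occurs.

Then the $K$-rung graph of $\cR$ contains a path $R_{-m},\dots,R_{m+n-1}$. Let $\cR'$ be its vertex set. In the $K$-rung graph of $\cR'$, no $R_a$ is adjacent to an $R_b$ with $|a-b|\ge n$. Fix any finite walk $J$ from $R_m$ to $R_{-m}$. Choose a finite set $Y$ such that
\begin{enumerate}[(a)]
\item $Y$ meets every $K$-rung of $\cR'$ between rays $R_a$ and $R_b$ with $|a-b|\ge n$;
\item $Y$ contains $B(J,2K)$, as well as the $K$-neighbourhood of each $R_a$ up to its last vertex in $B(J,K)$, if it has one.
\end{enumerate}

Let $M$ be given by Lemma~\ref{stable} for $\cA$, $X$ and $k:=|Y|$, with $18K$ in place of $K$. Apply Lemma~\ref{recur} to $R_0$ and $M$, obtaining $y$ and the $g_i$. Let $X'$ be a ball around $y$ that contains $X$, $B(o,M)$, $B(y,M)$, and each member of $\cA$ up to its last visit to $X$. Then every $g_iX'$ meets $R_0$. Since $R_0$ diverges from the other rays, we can choose $g:=g_i$ such that $gX'$ avoids $Y$ and is $2K$-apart from every $R_a$ with $a\ne0$.

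We have $g^{-1}\omega\sim_M\omega$, and $g^{-1}Y$ avoids $B(o,M)$. So $\cA$ has a rerouting beyond $X$ that is an $18K$-bundle in $g^{-1}\omega$ and avoids $g^{-1}Y$. Apply $g$ to this bundle, and then reroute it beyond $gX\cup Y$ by Lemma~\ref{link}. We obtain a rerouting $\cA'$ of $g\cA$ beyond $gX$ that avoids $Y$ and is a $3K$-bundle ending on $R_m,\dots,R_{m+n-1}$.

Let $A\in\cA'$. Precede it by a walk from $R_0$ inside $gX'$, and list the indices of the rays of $\cR'$ to which the combined walk comes $K$-close. The list starts with $0$ and reaches a value of at least $m$. By Lemma~\ref{rung} and (a), consecutive entries differ by less than $n$. Cut $A$ just before it first comes $K$-close to an $R_a$ with $|a|\ge m$. As $m=n^2$, the remaining finite walk is $K$-close to at least $n$ of the rays $R_a$ with $0<|a|<m$.

Apply Lemma~\ref{marry} to these $n$ finite walks and the rays $R_a$ with $0<|a|<m$. Let $\cC$ be the resulting $K$-bundle. It is a rerouting of $g\cA$ beyond $gX$, because these rays are $2K$-apart from $gX'$. By the choice of the cuts, its members are $K$-apart from $R_m$ and $R_{-m}$. They are also $K$-apart from $J$, by (b) and since $\cA'$ avoids $Y$.

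Let $Z\supseteq gX$ settle $\cC$. Trace the path $R_{-m},\dots,R_m$, and return to the starting point along $R_m$, $J$ and $R_{-m}$. The return route avoids $gX$ and is $K$-apart from all members of $\cC$. So we have found a $K$-ring for $\cC$ that avoids $gX$. Applying $g^{-1}$ gives the desired rerouting of $\cA$, in the thick end $g^{-1}\omega$.
\end{proof}

\subsection{The full grid}

Let $\Pi$ be the graph with vertices $(r,j)$, where $r\ge3$ and $1\le j\le r$, and with the following edges. The $r$th \emph{level} is the cycle $(r,1)(r,2)\dots(r,r)(r,1)$. The $j$th \emph{column} consists of the edges $(r,j)(r+1,j)$.

\begin{lemma}\label{polar}
For every $l\ge4$, the subgraph of $\Pi$ induced by the levels $r\ge l$ has the full grid as a minor with finite branch sets.
\end{lemma}

\begin{proof}
Let $F_k$ be the set of points of $\Z^2$ with maximum norm $k$. We represent each $F_k$ by a level, cut into arcs. Each edge from $F_k$ to $F_{k+1}$ is assigned a column of its own that meets the appropriate arc, respecting the cyclic order of these edges. For $F_0$ take level $l$ and any four columns.

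Suppose that this has been done for $F_k$, with columns $j_1<\dots<j_q$. Follow these columns up to level $4j_q$ or higher. Then move the $q$ paths one at a time, starting with the last, each along a new level from column $j_i$ to column $4j_i$. They stay disjoint. On the next level, cyclically consecutive paths are separated by at least three free columns.

Cut this level into arcs for the vertices of $F_{k+1}$. Each vertex that is not a corner receives one of the paths, and uses the same column for its outgoing edge. Each corner lies between two consecutive paths, and takes two free columns for its two outgoing edges.
\end{proof}

We now prove the statement from which both parts of Theorem~\ref{main} follow.

\begin{theorem}\label{ultra}
If $G$ has a thick end, then it contains an ultra-fat model of the full grid, and a $K$-fat one for every $K$.
\end{theorem}

\begin{proof}
By Lemma~\ref{polar}, it suffices to find an ultra-fat model of $\Pi$, since such a model is $K$-fat on all sufficiently high levels.

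We run the construction from the proof of Theorem~\ref{rays} with one addition. In step $n$, having chosen $X_n$, we first apply Lemma~\ref{ring}. It reroutes the $648n$-bundle $\cA$ beyond $X_n$ into a $6n$-bundle in a thick end, with a $6n$-ring $Z_n$ that avoids $X_n$. We then add $B(Z_n,n)$ to $X_n$, and complete the step as before, working in the new end.

As before, the limit strands $S_1,S_2,\dots$ diverge pairwise. Moreover, $Z_n$ is an $n$-ring for $S_1,\dots,S_n$ that avoids $B(o,n)$. Indeed, it avoids $B(I,n)$, and no later rerouting affects $B(Z_n,n)$.

Cut each $Z_n$ open to obtain a linear order on $\{1,\dots,n\}$. By a diagonal argument there is an infinite set of indices $n$ along which the restriction of this order to each $\{1,\dots,k\}$ is eventually constant. This defines a linear order on the positive integers, and by Ramsey's theorem it has an infinite monotone subsequence. Keep only the corresponding strands, and renumber them.

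Now, for every $r$, infinitely many of the $Z_n$ are rings for $S_1,\dots,S_r$ that meet them in this cyclic order or its reverse. Applying Lemma~\ref{rung} to these rings and to suitable tails of the strands, we obtain:
\begin{equation}\label{cyc}
\parbox{0.85\textwidth}{for all $r\ge3$ and $j\le r$, every finite set is avoided by some $r$-rung of $\{S_1,\dots,S_r\}$ between $S_j$ and $S_{j+1}$, with indices taken modulo $r$.}
\end{equation}

Write $s_j(\rho)$ for the last vertex of $S_j$ in $B(o,\rho)$. We build the model in stages $r=3,4,\dots$, choosing radii $\sigma_3<\tau_3<\sigma_4<\tau_4<\dots$ as we go. Stage $r$ has three parts.
\begin{enumerate}[(1)]
\item Choose $\sigma_r$ so large that $B(o,\sigma_r-r)$ contains the first vertices of $S_1,\dots,S_r$ and all sets from earlier stages. Require also that each vertex of one of these $r$ strands at distance at least $\sigma_r$ from $o$ is $3r$-apart from the other $r-1$. If $r>3$ and $j<r$, assign to the edge $(r-1,j)(r,j)$ the segment of $S_j$ from $s_j(\tau_{r-1})$ to $s_j(\sigma_r)$.
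\item Let $I_r$ be the union of $B(o,\sigma_r)$ with the initial segments of $S_1,\dots,S_r$ up to the vertices $s_j(\sigma_r)$. By \eqref{cyc}, choose $r$-rungs $L_j$ between $S_j$ and $S_{j+1}$, for $j=1,\dots,r$, that are $3r$-apart from each other and from $I_r$. Assign them to the edges of level $r$.
\item Choose $\tau_r$ so large that $B(o,\tau_r-r)$ contains $I_r$ and the extended rungs. Assign to $(r,j)$ the segment of $S_j$ from $s_j(\sigma_r)$ to $s_j(\tau_r)$, together with the two geodesics of length $r$ that join it to $L_{j-1}$ and $L_j$.
\end{enumerate}

Consider two unrelated elements of $\Pi$, the later of which is treated in stage $r$. If both lie on level $r$, or if one lies on level $r$ and the other is a column edge of stage $r$, then their sets are $r$-apart. This follows from the spacing of the strands in (1) and of the rungs in (2). The sets of level $r$ are $r$-apart from all sets of earlier stages by the choice of $\sigma_r$.

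It remains to consider a column edge of stage $r$. By the choice of $\tau_{r-1}$, its set is $(r-1)$-apart from $I_{r-1}$, which contains the sets of all earlier column edges and of all levels below $r-1$. For the same reason it is $(r-1)$-apart from the extended rungs of level $r-1$. By the choice of $\sigma_{r-1}$, it is $(r-1)$-apart from the segments of the other strands among $S_1,\dots,S_{r-1}$.

So in all cases the two sets are $(r-1)$-apart. As each stage treats finitely many elements, we have constructed an ultra-fat model of $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{KM}, $G$ has a thick end. Now apply Theorem~\ref{ultra} and Lemma~\ref{subdiv}.
\end{proof}

As a consequence, we obtain a coarse grid theorem for quasi-transitive graphs.

\begin{corollary}\label{equiv}
The following are equivalent for a connected, locally finite, quasi-transitive graph $G$:
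\begin{enumerate}[\rm(i)]
\item $G$ is not quasi-isometric to a tree;
\item $G$ contains a diverging subdivision of $\HH$;
\item the full grid is an asymptotic minor of $G$;
\item every finite planar graph is an asymptotic minor of $G$.
\end{enumerate}
For a Cayley graph of a finitely generated group, they hold if and only if the group is not virtually free.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, (i) implies (ii) and (iii). Every finite planar graph is a minor of the full grid, so (iii) implies (iv). Asymptotic minors are preserved by quasi-isometries \cite{GP}, and a tree has no triangle minor, so (iv) implies (i). A graph of bounded degree that is quasi-isometric to a tree contains no subdivision of the half-grid \cite[\S3]{GH}, so (ii) implies (i). Finally, a finitely generated group is quasi-isometric to a tree if and only if it is virtually free \cite{GdH}.
\end{proof}

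We can also remove the accessibility assumption from the half-grid theorem of \cite{AH2}, in any given end.

\begin{corollary}\label{half}
For every thick end $\omega$ of $G$ there is an ultra-fat model of the half-grid, in the sense of \cite{AH2}, all of whose rays lie in $\omega$.
\end{corollary}

\begin{proof}
By \cite[Theorem 3.1]{AH2}, this holds for any end of a locally finite graph that contains rays $R_0,R_1,\dots$ with $d(R_i,R_j)\ge\max\{i,j\}$ for all $i\ne j$. Suitable tails of the rays from Theorem~\ref{rays} have this property.
\end{proof}

\section{Further problems}

Unlike Corollary~\ref{half}, Theorem~\ref{ultra} does not prescribe the end, because Lemma~\ref{ring} may replace $\omega$ by a translate. If for some $M$ there is no other end $\omega'\sim_M\omega$, then we can ensure that this translate is always $\omega$ itself, and the grid lies in $\omega$. The remaining ends motivate

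\begin{problem}
Does every thick end of an inaccessible, locally finite, quasi-transitive graph contain a diverging subdivision of $\HH$?
\end{problem}

The proof of Theorem~\ref{rays} uses quasi-transitivity only to bound the degrees and to obtain \eqref{bypass}. So Theorem~\ref{rays} and Corollary~\ref{half} hold for every connected graph of bounded degree in which, for each $M$, some $f$ satisfies \eqref{bypass} at all vertices. By \cite[Lemma 5.1]{AH1}, this includes the connected graphs of bounded degree whose cycle space is generated by cycles of bounded length. Whether bounded degree alone suffices \cite[Problem~4.2]{GH} is not settled here.

Proposition~\ref{tube} only produces paths that run along a geodesic. In view of \cite{Alb}, it is natural to ask for more.

\begin{problem}
Let $G$ be a connected, locally finite, quasi-transitive graph, and let $n$ and $K$ be given. Is there an $r$ such that any two vertex sets of $G$ are either joined by $n$ pairwise $K$-apart paths, or separated by $n-1$ balls of radius $r$?
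\end{problem}

\end{document}
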